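# Spaces of Knots via the Knot Group

Claude

*Autonomous unpublished manuscript*

A knot $K\subset S^3$ determines a path-component $\mathcal E_K$ of the space of smooth embeddings $S^1\to S^3$, and a path-component $\mathcal K_K$ of the space of their images. How much topology do these spaces have beyond what comes from rotating the sphere? Hatcher showed in [H3] that $\mathcal E_K/SO(4)$ is aspherical when $K$ is nontrivial. It is contractible for a torus knot and has the homotopy type of a circle for a hyperbolic knot. He deduced that for these two kinds of knots $\mathcal K_K$ is homotopy equivalent to one orbit of $SO(4)$, assuming in the hyperbolic case a linearization conjecture that has since been proved. We give a simpler proof of these results.

The plan is to pass to the knot group at once and work there. Modulo rotations, the space of framed knots is a $K(A,1)$, where $A$ is a group of automorphisms of the knot group that fix the meridian $\mu$ and the longitude $\lambda$. Forgetting the framing divides $A$ by conjugation by $\mu$. This reduction is Hatcher's, in the framed form used by Havens and Koytcheff [HK]. Three things remain to be shown: that conjugation by $\mu$ has infinite order, that it generates $A$ for a torus knot, and that it belongs to a basis of $A\cong\mathbb Z^2$ for a hyperbolic knot.

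In [H3], and similarly in Budney's account [B], each of these calls for its own piece of 3-manifold topology. The first goes back to Gramain [Gr] and rests on the Burde–Zieschang theorem [BZ1] that only torus knots, among nontrivial knots, have groups with nontrivial center. The second uses the Seifert fibering and an isotopy argument. The third uses a further fibration over the diffeomorphism group of the boundary torus, and an argument of Hatcher and McCullough [HM].

None of this is needed here. The main new point is a covering space argument showing that $A$ has no torsion at all. It uses only that the knot exterior is an aspherical homology circle, so there are no cases and no structure theory. The other two statements become short computations with automorphisms.

Torsion-freeness itself is known: it is a special case of the main theorem of [HM], proved there with the characteristic decomposition and hyperbolization. We have not seen our proof elsewhere, though it borrows Serre's product construction [Se], and Smith theory has been applied to fixed subgroups before, for example in [FL]. The torus knot computation is part of Schreier's determination of the automorphisms of these groups [Sc], and Goldsmith [Go] computed motion groups of torus links through such automorphisms. The description of $A$ by translations in the hyperbolic case is that of [HM].

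The simplification lies in the deduction. We rely on the same deep theorems as [H3], namely the Smale conjecture, the Hatcher–Ivanov and Waldhausen theorems, Mostow rigidity and the Smith conjecture. The one added tool is Floyd's elementary inequality for fixed sets.

## 1. Parametrized Knots

Let $K$ be nontrivial, let $N$ be a closed tubular neighborhood of $K$, and let $M$ be the closure of $S^3-N$. Using a basepoint in $\partial M$, put $G=\pi_1M$ and $P=\pi_1\partial M=\langle\mu,\lambda\rangle$. Write $c_g$ for conjugation by $g\in G$. Classically, $M$ is irreducible and aspherical and has the homology of a circle, $P\cong\mathbb Z^2$ injects into $G$, and the conjugates of $\mu$ generate $G$. All our spaces have the homotopy type of CW complexes [P2], so weak equivalences between them are homotopy equivalences.

A nontrivial element of $SO(4)$ fixes at most a great circle. Hence $SO(4)$ acts freely on $\mathcal E_K$, and $\mathcal E_K\to\mathcal E_K/SO(4)$ is a principal bundle.

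**Theorem 1.** *For every nontrivial knot $K$, the space $\mathcal E_K/SO(4)$ is a $K(\pi,1)$. For a torus knot, $\pi=1$ and $\mathcal E_K\simeq SO(4)$. For a hyperbolic knot, $\pi\cong\mathbb Z$ and $\mathcal E_K\simeq S^1\times SO(4)$.*

These are the results we quote.

(a) The inclusion $SO(4)\to\mathrm{Diff}^+(S^3)$ is a homotopy equivalence [H2].

(b) For a compact connected orientable irreducible 3-manifold $M$ with nonempty boundary, the components of $\mathrm{Diff}(M\text{ rel }\partial M)$ are contractible [H1], [I]. An element homotopic to the identity rel $\partial M$ lies in the identity component [W, Theorem 7.1]. (The PL statements carry over to the smooth category by (a).)

(c) If a group of prime order $p$ acts simplicially on a finite-dimensional complex, possibly infinite, then the sum of the mod $p$ Betti numbers of the fixed set is at most that of the complex [F], [Br, III.4.1].

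(d) A complete hyperbolic 3-manifold of finite volume has finite isometry group, and each automorphism of its fundamental group is conjugation by a unique isometry of $\mathbb H^3$ [Pr].

(e) If a nontrivial orientation-preserving periodic diffeomorphism of $S^3$ has a fixed point, its fixed set is an unknotted circle [MB].

**Proof:** *Step 1. Passing to the knot group.* Let $A\subset\mathrm{Aut}(G)$ be the image of $\mathrm{Diff}(M\text{ rel }\partial M)$. Its elements fix $P$ pointwise. Since $M$ is aspherical and $\partial M$ is connected, a diffeomorphism rel $\partial M$ inducing the identity on $G$ is homotopic to the identity rel $\partial M$. So by (b), the map from $\mathrm{Diff}(M\text{ rel }\partial M)$ to the discrete group $A$ is a homotopy equivalence.

Choose a parametrization $\nu\colon S^1\times D^2\to N$ whose core lies in $\mathcal E_K$, and let $\mathcal F$ be its component in the space of embeddings $S^1\times D^2\to S^3$. The restriction maps $\mathrm{Diff}^+(S^3)\to\mathcal F\to\mathcal E_K$ are fiber bundles [P1], [C], equivariant for the free actions of $SO(4)$. They give fibrations with the same fibers,
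$$\mathrm{Diff}^+(S^3)/SO(4)\longrightarrow\mathcal F/SO(4)\longrightarrow\mathcal E_K/SO(4).$$
The first has contractible total space by (a), and its fiber is $\mathrm{Diff}(S^3\text{ rel }N)\simeq\mathrm{Diff}(M\text{ rel }\partial M)$. Thus $\mathcal F/SO(4)$ is a $K(A,1)$. The fiber of the second consists of the tubular neighborhoods of $K$ with the same orientation and framing number as $\nu$. By uniqueness of tubular neighborhoods [C], it is homotopy equivalent to the circle obtained from $\nu$ by rotating $D^2$.

Let $r_s$ be a loop in the rotation group $S^1\times S^1$ of $S^1\times D^2$, carrying the basepoint of $\partial M$ around $\gamma\in P$. Extend the loop $\nu r_s$ to an isotopy $f_s$ of $S^3$ starting at the identity. Each $f_s$ preserves $M$, and the basepoint travels around $\gamma$, so $f_1$ induces $c_\gamma^{\pm1}$ on $G$. Thus $c_\gamma\in A$, and up to sign it is the class of this loop.

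Taking $\gamma=\mu$, we get from the second fibration an exact sequence
$$0\longrightarrow\pi_2\big(\mathcal E_K/SO(4)\big)\longrightarrow\mathbb Z\xrightarrow{\ 1\,\mapsto\, c_\mu\ }A\longrightarrow\pi\longrightarrow1,$$
where $\pi=\pi_1(\mathcal E_K/SO(4))$, and all higher homotopy groups vanish. So $\pi=A/\langle c_\mu\rangle$, and asphericity means that $c_\mu$ has infinite order.

*Step 2. Asphericity.* We have $c_\mu\ne1$, since otherwise $\mu$ would be its own only conjugate and $G$ would be cyclic. It therefore suffices to prove the following.

**Lemma.** *An automorphism $\varphi$ of $G$ that fixes $P$ pointwise and satisfies $\varphi^p=1$ for a prime $p$ is the identity.*

Let $H\supset P$ be the subgroup fixed by $\varphi$, and let $M_H=\widetilde M/H$ be the corresponding cover of $M$. On the $p$-fold product of the universal cover $\widetilde M$, let $G$ act by
$$g\cdot(x_0,\dots,x_{p-1})=\big(gx_0,\ \varphi(g)x_1,\ \dots,\ \varphi^{p-1}(g)x_{p-1}\big).$$
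This is a covering space action, so the quotient $Y$ is a finite-dimensional $K(G,1)$, and hence a homology circle. The shift $\sigma(x_0,\dots,x_{p-1})=(x_1,\dots,x_{p-1},x_0)$ satisfies $\sigma(g\cdot x)=\varphi(g)\cdot\sigma(x)$. It therefore defines an action of $\mathbb Z/p$ on $Y$, which is simplicial once we triangulate $M$ and subdivide the product cells barycentrically.

A point $x$ lies over the fixed set of this action when $\sigma(x)=g\cdot x$ for some $g$. This $g$ is unique and locally constant in $x$. The points with $g=1$ form the diagonal, a copy of $\widetilde M$ whose stabilizer in $G$ is $H$. Hence $M_H$ is a component of the fixed set in $Y$.

By (c), the mod $p$ Betti numbers of $M_H$ add up to at most $2$. The zeroth is $1$, and the first is nonzero because $\mu\in H$ generates $H_1(M;\mathbb Z/p)$. Therefore $H_2(M_H;\mathbb Z/p)=0$.

Since $P\subset H$, the torus $\partial M$ lifts homeomorphically to a boundary component $T$ of $M_H$, and $T$ must bound a finite 3-chain mod $p$. In a connected oriented 3-manifold such a chain has the same nonzero coefficient on every 3-simplex. So $M_H$ is compact and $T$ is its entire boundary. The cover thus has one sheet, and $H=G$. This proves the lemma.

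*Step 3. Torus knots.* Here $G=\langle a,b\mid a^m=b^n\rangle$ with $m,n\ge2$ coprime, and $\mu=a^rb^s$ with $rn+sm=1$ [BZ2, Chapter 3]. The center is generated by $z=a^m$. The quotient by the center is the free product $\langle x\rangle*\langle y\rangle$, where the images $x,y$ of $a^r,b^s$ have orders $m,n$.

Let $\alpha\in A$ induce $\bar\alpha$ on this free product. Elements of finite order are conjugate into a factor, and $m,n$ are coprime. So $\bar\alpha(x)=ux'u^{-1}$ and $\bar\alpha(y)=vy'v^{-1}$ for some nontrivial $x'\in\langle x\rangle$ and $y'\in\langle y\rangle$. Multiplying $u$ and $v$ on the right by powers of $x$ and $y$ respectively, we arrange that $w=u^{-1}v$ is either trivial or a reduced word beginning in $\langle y\rangle$ and ending in $\langle x\rangle$. Since $\bar\alpha$ fixes $xy$,
$$u^{-1}(xy)u=x'wy'w^{-1}.$$
The right side is cyclically reduced, so it is a cyclic permutation of $xy$. Hence $w=1$, $x'=x$ and $y'=y$. Thus $\bar\alpha$ is conjugation by $u$, which commutes with $xy$ and is therefore a power $(xy)^k$ [MKS, §4.1].

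It follows that $c_\mu^{-k}\alpha$ multiplies each element of $G$ by some power of $z$. But it acts trivially on $H_1(M)=\mathbb Z$, where $z$ is nonzero, so these powers are all trivial. Therefore $\alpha=c_\mu^k$, and $\pi=1$.

*Step 4. Hyperbolic knots.* Regard $G$ as a lattice in $PSL_2(\mathbb C)$ with $P$ the stabilizer of $\infty$, so that $P$ is a lattice of translations of $\mathbb C$. By (d), each element of $A$ is conjugation by a unique isometry, and this isometry commutes with $P$. It therefore fixes $\infty$ and acts on $\mathbb C$ as a similarity commuting with two independent translations, so it is a translation. Thus $P\subset A\subset\mathbb C$, with $c_\gamma$ corresponding to $\gamma$. The quotient $A/P$ embeds in the finite isometry group of $S^3-K$, so $A\cong\mathbb Z^2$.

Suppose $\mu=k\tau$ with $\tau\in A$ and $k\ge2$. Then $\tau$ gives an isometry of order $k$ which turns each cusp torus in the meridian direction. Identify the cusp with $S^1\times(D^2-0)$ so that this isometry rotates the disks. It then extends to a periodic diffeomorphism of $S^3$ with fixed set containing $K$, contradicting (e). So $\mu$ is primitive in $A$, and $\pi\cong\mathbb Z$.

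Finally, a principal bundle with connected structure group over a space homotopy equivalent to a point or a circle is trivial. This gives the statements about $\mathcal E_K$. $\square$

Some form of (e) is unavoidable in any proof. An isometry turning the cusp through $\mu/k$, corrected in a collar so as to fix $\partial M$, would be a $k$th root of $c_\mu$ in $A$ and would give torsion in $\pi$.

## 2. Unparametrized Knots

Let $G_K$ be the subgroup of $SO(4)$ preserving $K$ as a set. A torus knot is in *symmetric position* when it is the curve $(\zeta^m,\zeta^n)/\sqrt2$, $|\zeta|=1$, in $\mathbb C^2$. It is then invariant under a copy of $O(2)$, generated by the matrices $\mathrm{diag}(\zeta^m,\zeta^n)$ and complex conjugation.

For a hyperbolic knot, let $\Gamma_K$ be the group of orientation-preserving isometries of $S^3-K$. These preserve $\pm\lambda$ for homological reasons, so their linear parts on the cusp torus are $\pm1$. The action therefore extends smoothly over $S^3$, as in Step 4. The knot is in *symmetric position* when this action is by elements of $SO(4)$. The existence of such a position is the hypothesis made in [H3]. It always holds, since every smooth action of a finite group on $S^3$ is smoothly conjugate to an orthogonal one [DL].

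**Corollary.** *Let $K$ be a nontrivial torus knot or a hyperbolic knot, in symmetric position. Then the inclusion of the orbit $SO(4)/G_K$ into $\mathcal K_K$ is a homotopy equivalence. The group $G_K$ is $O(2)$ in the first case and $\Gamma_K$ in the second.*

**Proof:** The group $G_K$ acts faithfully and isometrically on $K$, so a constant speed parametrization $e$ identifies it with a closed subgroup of $O(2)$. Let $\mathcal E'$ be the space of all parametrizations of knots in $\mathcal K_K$, and let $\mathcal O\subset\mathcal E'$ consist of the maps $\rho\circ e\circ r$ with $\rho\in SO(4)$ and $r\in O(2)$. The bundle $\mathcal O\to SO(4)/G_K$, with fiber $O(2)$, sits inside the bundle $\mathcal E'\to\mathcal K_K$, with fiber $\mathrm{Diff}(S^1)\simeq O(2)$. So it is enough to show that $\mathcal O\subset\mathcal E'$ is an equivalence or, dividing by $SO(4)$, that
$$j\colon G_K\backslash O(2)\longrightarrow\mathcal E'/SO(4)$$
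is one. The target consists of one copy of $\mathcal E_K/SO(4)$ if $K$ is invertible, and of two otherwise. For a torus knot $G_K=O(2)$, and $j$ maps a point to a contractible space.

Now let $K$ be hyperbolic. If $K$ is invertible, some automorphism of $G$ acts as $-1$ on $P$, and by (d) it comes from an element of $\Gamma_K$ reversing $K$. Conversely, an element of $G_K$ reversing $K$ shows that $K$ is invertible. Thus $j$ is bijective on components, and we need only consider $SO(2)/G_K^+\to\mathcal E_K/SO(4)$, where the superscript denotes the elements preserving the orientation of $K$.

By Steps 1 and 4, a full turn of $SO(2)$ represents $\pm\lambda\in A/\langle\mu\rangle\cong\mathbb Z$. This is $d$ times a generator, where $d=[A:P]$. The loop factors through $SO(2)/G_K^+$, so $G_K^+$ is finite of order dividing $d$. On the other hand $A/P\subset\Gamma_K^+\subset G_K^+$. All three groups therefore have order $d$. Hence $G_K=\Gamma_K$, and $j$ induces an isomorphism on $\pi_1$. Its source and target are aspherical, so it is a homotopy equivalence. $\square$
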